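\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hus}{\widetilde W_\hbar}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\MK}[1]{\operatorname{dist}_{\mathrm{MK},#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
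\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semiclassical evolution of arbitrary states]{Semiclassical evolution of arbitrary states\\ with low regularity potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Wasserstein distance of exponent $p$ between the Husimi function of a solution of the von Neumann equation and the corresponding solution of the Liouville equation, for $C^{1,1}$ potentials. For $p<2$ the distance is $O(\sqrt\hbar)$, with no assumption on the initial density operator. For $p=2$ it is $O(\sqrt{\hbar\log(1/\hbar)})$ as soon as the second moments of the initial state are bounded, and $O(\sqrt\hbar)$ for all states if the Hessian of the potential is Dini continuous. The same estimates hold per particle for $N$-body systems, uniformly in $N$ and for arbitrarily entangled data. An appendix shows that the rate $\sqrt\hbar$ is optimal and that, for $C^{1,1}$ potentials, no bound uniform in the state holds for $p>2$.
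\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

When $\hbar$ is small, a density operator $R(t)$ evolving under the Hamiltonian $H=-\frac{\hbar^2}2\Delta+V$ on $L^2(\bR^d)$ is expected to follow the flow $\Phi^t$ of $\frac12|\xi|^2+V(x)$. One way to quantify this is to compare two probability densities on phase space: the Husimi function $\Hus[R(t)]$ and the transported initial Husimi function $\rho(t)=\Hus[R(0)]\circ\Phi^{-t}$. Both are defined for every state as soon as $\nabla V$ is Lipschitz continuous. Compactness arguments give convergence in this generality, but no rate (see \cite{LP}, and \cite{AFFGP} for rougher forces).

The rates known to us for this comparison restrict either the state or the Hamiltonian.
\begin{itemize}
\item \emph{$C^{1,1}$ potentials and special states.} Following \cite{GMP}, Golse and Paul introduced in \cite{GP17} a transport cost $E_\hbar$ between classical and quantum densities (Definition \ref{defE} below). It satisfies
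\begin{equation}\label{old}
\MK2(\Hus[R(t)],\rho(t))^2\le 2e^{2\lambda_{GP}|t|}E_\hbar(\Hus[R(0)],R(0))^2,
\end{equation}
where $2\lambda_{GP}=1+\max(1,4\Lip(\nabla V)^2)$, see \cite[Section 3]{GP}. The right hand side is $O(\hbar)$ for T\"oplitz data. The main theorems of \cite{GP} make it small under conditions on $\sqrt{R(0)}$: for instance, weighted bounds on seven derivatives of its Wigner function give $\MK2=O(\hbar^{1/4})$. Lafleche \cite[Theorem 1.1]{Laf} then proved
$$
2E_\hbar(\Hus[R],R)^2\le d\hbar+\|[x,\sqrt R]\|_{HS}^2+\|[\hbar\nabla,\sqrt R]\|_{HS}^2,
$$
which involves only one derivative. These results extend to $N$ particles, uniformly in $N$. Some hypothesis on the state is unavoidable in \eqref{old}. For a pure state, $2E_\hbar^2$ is at least the sum of the variances of position and momentum, so it does not tend to $0$ for a WKB state or for a superposition of two distinct wave packets.

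\item \emph{All states and smooth Hamiltonians.} Cotler and Hern\'andez \cite[Theorem 1.1]{CH} proved the rate $\sqrt\hbar$ for arbitrary density operators, in all the distances $\MK p$ with $p<\infty$. They treat general Weyl symbols, which must be of class $C^\infty$ with derivatives of every order $k\ge2$ bounded by $C_k\hbar^{1-k/2}$. As they point out, their constants are not uniform in the number of particles. For $C^2$ potentials, or uniformly in $N$, their result \cite[Theorem 1.3]{CH} is again restricted to T\"oplitz data.
\end{itemize}
The second result does not extend to $C^{1,1}$ potentials by approximation. Mollifying $V$ at scale $\sqrt\hbar$ changes it by $O(\hbar)$, and this changes the propagator by $O(1)$.

\smallskip
In this paper we
\begin{enumerate}
\item obtain the rate $\sqrt\hbar$ in $\MK p$, $1\le p<2$, for all $C^{1,1}$ potentials and all states;
\item replace $E_\hbar^2$ in \eqref{old} by $C\hbar\log(2+E_\hbar^2/\hbar)$, still for all $C^{1,1}$ potentials, so that $E_\hbar$ no longer needs to be small;
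\item obtain the rate $\sqrt\hbar$ in $\MK p$, $p\ge2$, for all states, when $V$ has slightly more than $p$ derivatives, and show for $p>2$ that fewer than $p$ derivatives do not suffice;
\item prove all these upper bounds for $N$ interacting particles, uniformly in $N$, with no factorization or symmetry of the initial state.
\end{enumerate}

The proof works directly on the Husimi function $\mu$. We cut the potential at frequency $\hbar^{-1/2}$, as is customary for wave packet parametrices with $C^{1,1}$ coefficients \cite{Sm}. Each dyadic piece of the high frequency part transfers a bounded amount of momentum. We deduce that the defect of $\mu$ in the Liouville equation, tested against a Kantorovich potential $f$, is controlled by a norm of $\nabla f$ with respect to a random translate $\beta*\mu$ of $\mu$. Convolving $\mu$ with a probability measure $\kappa$ such that $\beta*\kappa\le2\kappa$ turns this into a closed inequality of Dobrushin type \cite{Dob}. Each error term involves at most two particles, which is why the constants do not depend on $N$. Kantorovich duality and Gaussian random translations are also used, in a different way, in \cite{CH}.

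The results are stated in Section \ref{mainr}, first for one particle and then in general. Section \ref{wass} contains what we need on optimal transport. In Section \ref{proofs} the upper bounds are reduced to Theorem \ref{core}, which is proved in Sections \ref{low}, \ref{high} and \ref{endproof}. Appendix \ref{appmom} recalls the propagation of second moments, and Appendix \ref{appopt} contains the proof of optimality.

\section{Main results}\label{mainr}

A density operator on $L^2(\bR^n)$ is a nonnegative operator of trace $1$. For $Z=(X,\Xi)\in\bR^{2n}$, the coherent state centered at $Z$ and the Husimi function of a density operator $R$ are
$$
\varphi_Z(Y)=(\pi\hbar)^{-n/4}e^{-|Y-X|^2/2\hbar}e^{\ii\Xi\cdot Y/\hbar},\qquad
\Hus[R](Z)=(2\pi\hbar)^{-n}\la\varphi_Z|R\varphi_Z\ra .
$$
The Husimi function is a probability density, equal to $e^{\hbar\Delta/4}W_\hbar[R]$, where $W_\hbar[R]$ is the Wigner function. We write $V\in C^{1,1}$ if $V$ is real valued and $\nabla V$ is globally Lipschitz continuous. Given $\cV\in C^{1,1}(\bR^n)$ and a density operator $R^{in}$, we set
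\begin{equation}\label{dyn}
H=-\tfrac{\hbar^2}2\Delta+\cV,\qquad R(t)=e^{-\ii tH/\hbar}R^{in}e^{\ii tH/\hbar},\qquad \rho(t)=\Hus[R^{in}]\circ\Phi^{-t},
\end{equation}
where $\Phi^t$ is the flow of the vector field $b(Z)=(\Xi,-\nabla\cV(X))$. The operator $H$ is essentially self-adjoint on $\cS(\bR^n)$, see Appendix \ref{appmom}. The Wasserstein distance $\MK p$ is allowed to take the value $+\infty$, so that it requires no moment assumption.

\begin{Def}[\cite{GP17}]\label{defE}
Let $c_\hbar(Z)=\frac12(|Y-X|^2+|-\ii\hbar\nabla_Y-\Xi|^2)$, acting on $L^2(\bR^n_Y)$. For a probability density $F$ on $\bR^{2n}$ and a density operator $R$,
$$
E_\hbar(F,R)^2=\inf\int\Tr\big(R_Z^{1/2}c_\hbar(Z)R_Z^{1/2}\big)F(Z)\,dZ\in[0,+\infty],
$$
the infimum being over the weakly measurable families of density operators with $\int R_ZF(Z)dZ=R$.
\end{Def}

We put $\cE_\hbar(R)=\inf_FE_\hbar(F,R)$. Since $c_\hbar\ge n\hbar/2$, and since one may take $R_Z=R$ and let $F$ concentrate at the origin,
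\begin{equation}\label{Emom}
\tfrac12n\hbar\le\cE_\hbar(R)^2\le\tfrac12\Tr\big(R^{1/2}(|Y|^2-\hbar^2\Delta)R^{1/2}\big).
\end{equation}
For $p\ge2$, with integer part $[p]$, and $V\in C^{[p]}(\bR^d)$, let
$$
\omega_V(\delta)=\sup_{|x-y|\le\delta}|\nabla^{[p]}V(x)-\nabla^{[p]}V(y)|,\qquad
|V|_p=\int_0^1\frac{\omega_V(\delta)}{\delta^{p-[p]}}\,\frac{d\delta}\delta .
$$
Thus $|V|_2<\infty$ means that $\nabla^2V$ is Dini continuous. In general $|V|_p<\infty$ if $\nabla^{[p]}V$ is uniformly H\"older continuous with an exponent larger than $p-[p]$.

\begin{Thm}\label{main1}
Let $n=d$, $\cV=V\in C^{1,1}(\bR^d)$ and $\lambda>\frac12(1+\Lip(\nabla V))$. The following holds for all $\hbar\in(0,1]$, all $t\in\bR$ and all density operators $R^{in}$.
\begin{enumerate}
\item If $1\le p<2$, then
\begin{equation}\label{rate}
\MK p(\Hus[R(t)],\rho(t))\le Ce^{\lambda|t|}\sqrt\hbar .
\end{equation}
\item For the exponent $2$,
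$$
\MK2(\Hus[R(t)],\rho(t))^2\le Ce^{2\lambda|t|}\,\hbar\log\Big(2+\frac{\cE_\hbar(R^{in})^2}\hbar\Big).
$$
\item If $2\le p<\infty$ and $|V|_p<\infty$, then \eqref{rate} holds.
\end{enumerate}
The constant $C$ depends only on $d,p,\lambda,\Lip(\nabla V)$ and, in (3), on $|V|_p$.
\end{Thm}

Let us compare item (2) with \eqref{old}. One may take $\lambda=\lambda_{GP}$, and $\hbar\log(2+\cE_\hbar^2/\hbar)\le2\cE_\hbar^2$ by \eqref{Emom}. Hence item (2) implies \eqref{old} up to the value of the constant, and with it the $\MK2$ estimates of \cite[Theorems 2.1--2.3]{GP} and those which follow from Lafleche's bound. By \eqref{Emom} again, it gives
$$
\MK2(\Hus[R(t)],\rho(t))=O\big(e^{\lambda|t|}\sqrt{\hbar\log(1/\hbar)}\big)\qquad\text{as }\hbar\to0
$$
for every family of states whose second moments are bounded by some power of $1/\hbar$.

Item (1) has the following consequences for observables and Wigner functions. The second one is the weak estimate of \cite[Theorem 2.1]{GP}, now with rate $\sqrt\hbar$ and with no condition on $\sqrt{R^{in}}$. We write $\Op^T_\hbar(a)=(2\pi\hbar)^{-d}\int a(z)|\varphi_z\ra\la\varphi_z|dz$.

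\begin{Cor}\label{cor}
Let $V\in C^{1,1}(\bR^d)$, and let $\lambda,\hbar,t$ be as in Theorem \ref{main1}. For every bounded, real valued, Lipschitz function $a$ on $\bR^{2d}$,
$$
\big\|e^{\ii tH/\hbar}\Op^T_\hbar(a)e^{-\ii tH/\hbar}-\Op^T_\hbar(a\circ\Phi^t)\big\|\le C\Lip(a)e^{\lambda|t|}\sqrt\hbar .
$$
If $W_\hbar[R^{in}]\in L^1$, and $a\in\cS(\bR^{2d})$ satisfies $|\partial_x^\alpha\partial_\xi^\beta a|\le1$ for $|\alpha|,|\beta|\le2[d/4]+3$, then
$$
\Big|\int a\,\big(W_\hbar[R(t)]-W_\hbar[R^{in}]\circ\Phi^{-t}\big)dz\Big|\le Ce^{\lambda|t|}\sqrt\hbar\,\big(1+\|W_\hbar[R^{in}]\|_{L^1}\big).
$$
\end{Cor}

Theorem \ref{main1} is the case $N=1$, $w=0$ of a result on $N$ particles. Let $n=Nd$, write $Z=(z_1,\dots,z_N)$ with $z_i=(x_i,\xi_i)\in\bR^{2d}$, and take
\begin{equation}\label{potN}
\cV(X)=\sum_{i=1}^NV(x_i)+\sum_{i<k}J_{ik}\,w(x_i-x_k),\qquad J_{ik}=J_{ki}\ge0,\quad J_{ii}=0,\quad\sum_kJ_{ik}\le1 .
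\end{equation}
This covers the mean-field coupling $J_{ik}=1/N$ of \cite[Section 8]{GP}, as well as lattices of anharmonic oscillators. On $\bR^{2Nd}$ we use
\begin{equation}\label{defMK}
\MK p(\mu,\mu')^p=\inf_\pi\int\sum_{i=1}^N|z_i-z_i'|^p\,\pi(dZ,dZ'),
\end{equation}
where $\pi$ runs over the couplings of $\mu$ and $\mu'$. For $N=1$, or for $p=2$, this is the usual Euclidean Wasserstein distance.

\begin{Thm}\label{mainN}
Let $V,w\in C^{1,1}(\bR^d)$, let $\cV$ be given by \eqref{potN}, and let
$$
\lambda>\lambda_0:=\tfrac12\big(1+\Lip(\nabla V)+3\Lip(\nabla w)\big).
$$
The following holds for all $N\ge1$, $\hbar\in(0,1]$, $t\in\bR$ and all density operators $R^{in}$ on $L^2(\bR^{Nd})$.
\begin{enumerate}
\item If $1\le p<2$, then
\begin{equation}\label{rateN}
\tfrac1N\MK p(\Hus[R(t)],\rho(t))^p\le Ce^{p\lambda|t|}\hbar^{p/2}.
\end{equation}
\item For the exponent $2$,
$$
\tfrac1N\MK2(\Hus[R(t)],\rho(t))^2\le Ce^{2\lambda|t|}\,\hbar\log\Big(2+\frac{\cE_\hbar(R^{in})^2}{N\hbar}\Big).
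$$
\item If $2\le p<\infty$ and $|V|_p+|w|_p<\infty$, then \eqref{rateN} holds.
\end{enumerate}
The constant $C$ depends only on $d,p,\lambda,\Lip(\nabla V),\Lip(\nabla w)$ and, in (3), on $|V|_p+|w|_p$. In particular it is independent of $N$ and of $(J_{ik})$.
\end{Thm}

By \eqref{Emom}, the quantity $\cE_\hbar^2/N$ in item (2) is controlled by the second moment per particle. Our last result shows that neither the rate nor the number of derivatives can be improved. We denote by $C^s_b$ the usual H\"older space of bounded functions.

\begin{Thm}\label{sharp}
Let $N=1$.
\begin{enumerate}
\item If $V=0$, $R^{in}=|\varphi_0\ra\la\varphi_0|$, $1\le p<\infty$ and $t\ne0$, then $\MK p(\Hus[R(t)],\rho(t))=c\sqrt\hbar$ with $c=c(d,p,t)>0$.
\item Let $d=1$ and $2<p<\infty$. There is a potential $V$, which belongs to $C^s_b(\bR)$ for every $s<p$ and in particular to $C^{1,1}$, such that for all $\hbar>0$ and $t>0$
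$$
\sup_{R^{in}}\MK p(\Hus[R(t)],\rho(t))=+\infty .
$$
The supremum may be restricted to pure states with wave function in $C_c^\infty(\bR)$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
One borderline question is left open: we do not know whether the logarithm is needed when $p=2$ and $V$ is only $C^{1,1}$. In our proof it counts dyadic frequency scales. A related endpoint estimate, for commutators of Lipschitz functions of position and of momentum, is known to fail \cite[Theorem 5]{Fr}. Note also that we do not track the dependence of $C$ on the one-particle dimension $d$, and that, unlike \cite{CH}, we only consider Schr\"odinger operators.
\end{Rmk}

\section{Wasserstein distances and Kantorovich potentials}\label{wass}

From now on, unless otherwise stated, $C$ denotes constants depending only on $d,p,\lambda,\Lip(\nabla V)$ and $\Lip(\nabla w)$, and $C_\eta$ may depend in addition on a parameter $\eta\in(0,1)$. Probability densities are identified with the measures they define.

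Let $1<p<\infty$ and $q=p/(p-1)$. In order to deal only with Lipschitz test functions we truncate the cost. For $\Lambda>0$ set
$$
\theta(r)=\int_0^r\min(s,\Lambda)^{p-1}ds,\qquad h(Z)=\sum_{i=1}^N\theta(|z_i|),\qquad
\cT(\mu,\mu')=\inf_\pi\int h(Z-Z')\,d\pi .
$$
The function $h$ is even, $C^1$ and Lipschitz continuous, and
\begin{equation}\label{theta}
\theta'(r)^q\le r\theta'(r)\le p\theta(r)\le r^p .
\end{equation}
The set of couplings of $\mu$ and $\mu'$ is weakly compact, and $ph$ increases to the cost in \eqref{defMK} as $\Lambda\to\infty$. Taking a weak limit of optimal couplings and using monotone convergence, one gets
\begin{equation}\label{untrunc}
\MK p(\mu,\mu')^p=p\,\sup_{\Lambda>0}\cT(\mu,\mu').
\end{equation}

A function $f:\bR^{2n}\to\bR$ is called \emph{$h$-concave} if $f(Z)=\inf_{Z'}(h(Z-Z')-g(Z'))$ for some $g:\bR^{2n}\to\bR\cup\{-\infty\}$. Such a function is Lipschitz continuous, and its translates are $h$-concave. We use Kantorovich duality in the following form \cite[Theorem 5.10]{Vil}. If $\mu,\mu'$ have finite first moments, there are an optimal coupling $\pi$ for $\cT(\mu,\mu')$ and $h$-concave functions $f,g$ such that
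\begin{equation}\label{dual}
f(Z)+g(Z')\le h(Z-Z')\quad\text{everywhere, with equality $\pi$-a.e.}
\end{equation}
If moreover $\mu$ and $\mu'$ are absolutely continuous, Rademacher's theorem and \eqref{dual} give
\begin{equation}\label{grad}
\nabla f(Z)=\nabla h(Z-Z')=-\nabla g(Z')\quad\pi\text{-a.e.},\qquad\text{hence}\qquad
\sum_i\int|\nabla_{z_i}f|^qd\mu\le p\,\cT(\mu,\mu')
\end{equation}
by \eqref{theta}.

Let $\cA$ be the set of subsets of $\{1,\dots,N\}$ with one or two elements. For $A\in\cA$ we write $z_A=(x_A,\xi_A)=(z_i)_{i\in A}$ and $\nabla_A=\nabla_{z_A}$. Let $L_A\simeq\bR^{2d|A|}$ be the subspace of $\bR^{2n}$ on which $z_i=0$ for $i\notin A$, and let $B_A(r)$ be its closed ball of center $0$ and radius $r$. We define
\begin{itemize}
\item $\Omega_{A,r}f(Z)$, the oscillation (supremum minus infimum) of $f$ on $Z+B_A(5\sqrt d\,r)$;
\item $\gamma_{A,r}$, the probability measure on $L_A$ with density proportional to $(1+|K|/r)^{-\nu}$, where $\nu=4d+p+1$.
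\end{itemize}
We view $\gamma_{A,r}$ as a measure on $\bR^{2n}$. It is even, and
\begin{equation}\label{momgamma}
\int|K|^s\gamma_{A,r}(dK)\le Cr^s,\qquad 1\le s\le p .
\end{equation}

\begin{Lem}\label{osc}
There is $C=C(d,p)$ such that, for every $h$-concave $f$, every $A\in\cA$, every $r>0$ and a.e. $Z$,
$$
\Big(\frac{\Omega_{A,r}f(Z)}r\Big)^q\le C\int|\nabla_Af(Z+K)|^q\gamma_{A,r}(dK)+Cr^p .
$$
\end{Lem}

\begin{proof}
The map $P(z)=|z|^{p-2}z$ satisfies $|P(z')-P(z)|\le\eta|P(z)|+C_\eta|z'-z|^{p-1}$. Indeed, by homogeneity and continuity the first term suffices when $|z'-z|\le\delta|z|$ with $\delta=\delta(\eta)$ small, and otherwise $|z|$ and $|z'|$ are at most $(1+1/\delta)|z'-z|$. The gradient of $\theta(|z|)$ is the composition of $P$ with the projection onto the ball of radius $\Lambda$. This projection is $1$-Lipschitz, so the gradient satisfies the same inequality. Integrating, we get for $K\in L_A$
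\begin{equation}\label{semih}
h(Z+K)\le h(Z)+\nabla_Ah(Z)\cdot K+\eta|\nabla_Ah(Z)||K|+C_\eta|K|^p .
\end{equation}
Let $f$ be differentiable at $Z$. Choose a minimizing sequence $Z'_l$ in the definition of $f(Z)$ along which the bounded sequence $\nabla_Ah(Z-Z'_l)$ converges, to $v$ say. Applying \eqref{semih} at $Z-Z'_l$ and passing to the limit gives
\begin{equation}\label{semif}
f(Z+K)\le f(Z)+v\cdot K+\eta|v||K|+C_\eta|K|^p,\qquad K\in L_A .
\end{equation}
Since $p>1$ and $\eta$ is arbitrary, $v=\nabla_Af(Z)$.

By Fubini's theorem it is enough to work in a translate of $L_A$ at almost every point of which $f$ is differentiable. Let $Z$ and $Z+K$ be two such points, with $v=\nabla_Af(Z)\ne0$ and $v'=\nabla_Af(Z+K)$. Adding \eqref{semif} to the inequality obtained by exchanging the two points, with $\eta=1/8$, we find
$$
-v\cdot K\le\tfrac18|v||K|+\tfrac98|v'||K|+C|K|^p .
$$
If $K$ lies in the ball of $L_A$ with center $-rv/(2|v|)$ and radius $r/4$, then $|K|\le r$ and $-v\cdot K\ge r|v|/4$. Hence $|v|\le9|v'|+Cr^{p-1}$. We take the $q$th power and average over this ball:
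$$
|\nabla_Af(Z)|^q\le\frac C{|B_A(r)|}\int_{B_A(r)}|\nabla_Af(Z+K)|^qdK+Cr^p .
$$
This is trivially true if $v=0$. Now $\Omega_{A,r}f(Z)/r$ is at most $10\sqrt d$ times the essential supremum of $|\nabla_Af|$ on $Z+B_A(5\sqrt d\,r)$. The lemma follows, because the density of $\gamma_{A,r}$ is at least $1/(C|B_A(r)|)$ on $B_A((5\sqrt d+1)r)$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{mainN}}\label{proofs}

We write \eqref{potN} as $\cV(X)=\sum_{A\in\cA}J_AV_A(x_A)$, where $J_{\{i\}}=1$, $V_{\{i\}}=V(x_i)$ and, for $i<k$, $J_{\{i,k\}}=J_{ik}$, $V_{\{i,k\}}=w(x_i-x_k)$. Then
\begin{equation}\label{sumJ}
\sum_{A\ni i}J_A\le2\quad\text{for each }i,\qquad\sum_AJ_A\le2N .
\end{equation}
For $m=d|A|\in\{d,2d\}$, fix a real radial $\chi\in\cS(\bR^m)$ whose Fourier transform $\hat\chi(k)=\int e^{-\ii k\cdot x}\chi(x)dx$ equals $1$ for $|k|\le\frac12$ and $0$ for $|k|\ge1$. With $\chi_j=2^{jm}\chi(2^j\cdot)$, put
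$$
V_{A,0}=\chi_0*V_A,\qquad V_{A,j}=(\chi_j-\chi_{j-1})*V_A,\qquad\eps_j=\max_A\|V_{A,j}\|_\infty\qquad(j\ge1).
$$
Convolution by $\chi_j$ preserves polynomials, so Taylor's formula gives $\|V_A-\chi_j*V_A\|_\infty\le C4^{-j}$. Therefore
\begin{equation}\label{LP1}
V_A=\sum_{j\ge0}V_{A,j},\qquad\eps_j\le C4^{-j},\qquad\|\nabla V_A-\nabla V_{A,0}\|_\infty\le C,\qquad\|\nabla^sV_{A,0}\|_\infty\le C_s\quad(s\ge2).
\end{equation}
For $j\ge1$ the Fourier transform of $V_{A,j}$ is supported in $\{2^{j-2}\le|k|\le2^j\}$. Applying the Fourier multiplier $-\ii k/|k|^2$, with a smooth radial cutoff around this annulus, we obtain a real vector field $U_{A,j}$ such that
\begin{equation}\label{LP2}
V_{A,j}=\Div U_{A,j},\qquad\|U_{A,j}\|_\infty\le C2^{-j}\eps_j\le C8^{-j},\qquad\operatorname{supp}\widehat{U_{A,j}}\subset\{|k|\le2^j\}.
\end{equation}

Let $\Sigma=\{\psi\in H^1(\bR^n):|Y|\psi\in L^2\}$, the form domain of $c_\hbar(Z)$. All our upper bounds come from the next statement.

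\begin{Thm}\label{core}
Let $\hbar=1$, $V,w\in C^{1,1}$, $\lambda>\lambda_0$, and let $\psi^{in}\in\Sigma$ be a unit vector of $L^2$. Let $\mu_t$ be the Husimi function of $\psi(t)=e^{-\ii tH}\psi^{in}$, and $\rho_t=\mu_0\circ\Phi^{-t}$. Then, for $t\ge0$:
\begin{enumerate}[(I)]
\item for every $p\in(1,\infty)$,
$$
\MK p(\mu_t,\rho_t)^p\le CNe^{p\lambda t}\Big(1+\sum_{j\ge1}2^{jp}\eps_j\Big);
$$
\item for every integer $\ell\ge1$ and every $Z_0\in\bR^{2n}$,
$$
\MK2(\mu_t,\rho_t)^2\le Ce^{2\lambda t}\big(N\ell+4^{-\ell}\la\psi^{in}|c_1(Z_0)|\psi^{in}\ra\big).
$$
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorems \ref{mainN} and \ref{main1}]
It suffices to prove Theorem \ref{mainN}. Complex conjugation, together with $\Xi\mapsto-\Xi$, reverses time, so we assume $t\ge0$. By Jensen's inequality $N^{-1/p}\MK p$ is nondecreasing in $p$, so we assume $p>1$.

\emph{Scaling.} The unitary map $\psi\mapsto\hbar^{n/4}\psi(\sqrt\hbar\,\cdot)$ and the dilation $Z\mapsto Z/\sqrt\hbar$ transform \eqref{dyn} into the same problem with Planck constant $1$ and potentials $\hbar^{-1}V(\sqrt\hbar\,\cdot)$, $\hbar^{-1}w(\sqrt\hbar\,\cdot)$. Time and the Lipschitz constants of the forces are unchanged, distances are divided by $\sqrt\hbar$, and $c_\hbar(Z)$ becomes $\hbar c_1(Z/\sqrt\hbar)$. Let $\eps_j$ refer to the rescaled potentials.

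If $p<2$, then $\sum2^{jp}\eps_j\le C$ by \eqref{LP1}. If $p\ge2$, let $\omega=\omega_V+\omega_w$ and $\delta_j=2^{-j}\sqrt\hbar$. Taylor's formula of order $[p]$ and the inequality $\omega(s\delta)\le(1+s)\omega(\delta)$ give $\eps_j\le C\hbar^{-1}\delta_j^{[p]}\omega(\delta_j)$. Since $\omega$ is nondecreasing and $\hbar\le1$,
$$
\sum_{j\ge1}2^{jp}\eps_j\le C\hbar^{p/2-1}\sum_{j\ge1}\delta_j^{[p]-p}\omega(\delta_j)\le C(|V|_p+|w|_p).
$$
Thus (I) gives \eqref{rateN} for pure states with wave function $\psi\in\Sigma$. In (II) we choose the least $\ell$ such that $4^\ell\ge2+\la\psi|c_\hbar(Z)|\psi\ra/(N\hbar)$. For such states and every $Z$, we obtain
\begin{equation}\label{purelog}
\MK2(\Hus[R(t)],\rho(t))^2\le\Theta\big(\la\psi|c_\hbar(Z)|\psi\ra\big),\qquad\Theta(s)=Ce^{2\lambda t}N\hbar\log\Big(2+\frac s{N\hbar}\Big).
\end{equation}
For $\psi\notin\Sigma$ the right hand side is $+\infty$, so \eqref{purelog} holds for all unit vectors.

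\emph{General states.} By Kantorovich duality with bounded continuous test functions \cite[Theorem 5.10]{Vil}, there is a set $\mathcal B$ of bounded self-adjoint operators, depending on $p$ and $t$ but not on $R^{in}$, such that
$$
\MK p(\Hus[R(t)],\rho(t))^p=\sup_{B\in\mathcal B}\Tr(BR^{in}).
$$
A uniform upper bound for $\la\psi|B\psi\ra$ over the unit vectors of the dense subspace $\Sigma$ is also an upper bound for $\Tr(BR^{in})$. This proves items (1) and (3).

For item (2), let $R^{in}=\int R_ZF(Z)dZ$ as in Definition \ref{defE}, and let $B\in\mathcal B$. We apply \eqref{purelog} to the eigenvectors of $R_Z$ and use the concavity of $\Theta$ twice:
$$
\Tr(BR^{in})\le\int\Theta\big(\Tr(R_Z^{1/2}c_\hbar(Z)R_Z^{1/2})\big)F\,dZ\le\Theta\Big(\int\Tr(R_Z^{1/2}c_\hbar(Z)R_Z^{1/2})F\,dZ\Big).
$$
It remains to take the supremum over $B$ and the infimum over $F$ and $(R_Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
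The expectation in the state $R^{in}$ of the self-adjoint operator in the first assertion is $\int a\,(\Hus[R(t)]-\rho(t))$. By \eqref{rate} with $p=1$, its modulus is at most $C\Lip(a)e^{\lambda|t|}\sqrt\hbar$ for every $R^{in}$. This proves the first assertion. The integral in the second assertion equals
$$
\int a\,(\Hus[R(t)]-\rho(t))+\Tr\big(\Op^W_\hbar(a-e^{\hbar\Delta/4}a)R(t)\big)+\int W_\hbar[R^{in}]\,(e^{\hbar\Delta/4}-1)(a\circ\Phi^t),
$$
where $\Op^W_\hbar$ is the Weyl quantization. The first term has just been bounded. For the others we use $\|(e^{\hbar\Delta/4}-1)f\|_\infty\le\sqrt{d\hbar}\,\Lip(f)$. In the third term, $\Lip(\Phi^t)\le e^{\lambda|t|}$. In the second one, the Calder\'on--Vaillancourt theorem (\cite{Bou}, \cite[Appendix C]{GP}) bounds $\|\Op^W_\hbar(f)\|$, for $\hbar\le1$, by $C\max\|\partial_x^\alpha\partial_\xi^\beta f\|_\infty$, the maximum being over $|\alpha|,|\beta|\le2[d/4]+2$.
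\end{proof}

\section{Proof of Theorem \ref{core}: the low frequencies}\label{low}

In this section and the next two, we work in the setting of Theorem \ref{core}. Put
$$
u(t,Z)=(2\pi)^{-n/2}\la\varphi_Z|\psi(t)\ra,\qquad\mu_t=|u(t)|^2,\qquad\cM(t)=\int|Z-\Phi^t(Z_0)|^2\mu_t(dZ).
$$
By Lemma \ref{moments}, $t\mapsto(1+|Z|)u(t)$ is continuous with values in $L^2(\bR^{2n})$, and
\begin{equation}\label{Mt}
\cM(t)\le4e^{2\lambda_0t}\la\psi^{in}|c_1(Z_0)|\psi^{in}\ra .
\end{equation}

For fixed $X$, the function $u(t,X,\cdot)$ is the unitary Fourier transform $\mathcal F$ of $\pi^{-n/4}e^{-|Y-X|^2/2}\psi(t,Y)$. Hence multiplying $\psi$ by a bounded function $F(y_A)$ amounts to applying to $u$ the operator
$$
T[F]=\mathcal F\,F\,\mathcal F^{-1},\qquad\|T[F]\|\le\|F\|_\infty,
$$
which acts on the variable $\xi_A$ only. We define
$$
\sigma_{A,j}=2\operatorname{Im}\big(\bar u\;T[V_{A,j}]u\big),\qquad j\ge1 .
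$$
Exact evolution equations for Husimi functions are classical, see for instance \cite{AMP}. We need the following form, in which the current is bounded pointwise by a local average of $\mu_t$.

\begin{Prop}\label{huseq}
There are vector fields $G_A(t,\cdot):\bR^{2n}\to\bR^{2d|A|}$ with
\begin{equation}\label{current}
|G_A(t,\cdot)|\le C\,\gamma_{A,1}*\mu_t
\end{equation}
and with the following property. For every Lipschitz function $f$, the map $t\mapsto\int f\,d\mu_t$ is $C^1$, and
\begin{equation}\label{weak}
\frac d{dt}\int f\,d\mu_t=\int b\cdot\nabla f\,d\mu_t+\sum_AJ_A\Big(-\int G_A\cdot\nabla_Af\,dZ+\sum_{j\ge1}\int f\sigma_{A,j}\,dZ\Big).
\end{equation}
On bounded time intervals this derivative is bounded by $\Lip(f)$ times a constant independent of $f$, which may depend on $N$, $\cV$ and $\psi^{in}$.
\end{Prop}

\begin{proof}
\emph{The equation.} Let $\Pi_Z(Y,Y')=\varphi_Z(Y)\overline{\varphi_Z(Y')}$. For an amplitude $\alpha(X,Y,Y')$ set
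$$
\mu[\alpha](Z)=(2\pi)^{-n}\iint\overline{\psi(Y)}\,\alpha(X,Y,Y')\,\Pi_Z(Y,Y')\,\psi(Y')\,dYdY',
$$
so that $\mu=\mu[1]$. Since $\varphi_Z$ is in the domain of $H$, the derivative $\partial_t\mu$ is obtained by replacing $\Pi_Z$ with $\ii(H_Y-H_{Y'})\Pi_Z$ in $\mu[1]$. We have
\begin{gather*}
(\nabla_Y+\nabla_{Y'})\Pi_Z=-\nabla_X\Pi_Z,\qquad(\nabla_Y-\nabla_{Y'})\Pi_Z=\big(2\ii\Xi-(Y-Y')\big)\Pi_Z,\\
\nabla_\Xi\Pi_Z=\ii(Y-Y')\Pi_Z .
\end{gather*}
It follows that
\begin{align*}
-\tfrac\ii2(\Delta_Y-\Delta_{Y'})\Pi_Z&=-\Div_X\big((\Xi+\tfrac\ii2(Y-Y'))\Pi_Z\big),\\
\ii\big(V_{A,0}(y_A)-V_{A,0}(y'_A)\big)\Pi_Z&=\Div_{\xi_A}\big((\nabla V_A(x_A)+\alpha_A)\Pi_Z\big),
\end{align*}
where
$$
\alpha_A=\int_0^1\nabla V_{A,0}\big(sy_A+(1-s)y'_A\big)ds-\nabla V_A(x_A).
$$
We take $\mu[\alpha_A]$ as the $\xi_A$-component of $G_A$. As its $x_A$-component we take $\mu[-\frac\ii2(y_i-y_i')]$ if $A=\{i\}$, and $0$ if $|A|=2$. These functions are real, because the amplitudes are Hermitian in $(Y,Y')$. The bounded potential $V_{A,j}$ contributes $\sigma_{A,j}$ to $\partial_t|u|^2$. Therefore, in the sense of distributions,
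\begin{equation}\label{pde}
\partial_t\mu+\Div(b\mu)=\sum_AJ_A\Big(\Div_{z_A}G_A+\sum_{j\ge1}\sigma_{A,j}\Big).
\end{equation}

\emph{The bound on $G_A$.} Let $\alpha$ be one of the amplitudes defining $G_A$. It depends only on $(x_A,y_A,y_A')$, which we denote by $(x,y,y')\in\bR^{3m}$, $m=d|A|$. By \eqref{LP1}, $|\alpha|\le C(1+|y-x|+|y'-x|)$, and its derivatives in $(y,y')$ of any order $s\ge1$ are bounded by $C_s$. In $\mu[\alpha](Z)$ we first integrate over the variables outside $A$. In the remaining variables we insert twice the resolution of the identity $I=(2\pi)^{-m}\int_{L_A}|\varphi_{z_A+K}\ra\la\varphi_{z_A+K}|dK$ on $L^2(\bR^m)$. This gives
$$
\mu[\alpha](Z)=(2\pi)^{-2m}\iint_{L_A\times L_A}\overline{u(Z+K)}\,\Gamma_Z(K,K')\,u(Z+K')\,dKdK',
$$
with
$$
\Gamma_Z(K,K')=\iint\alpha(x,y,y')\,\big(\overline{\varphi_{z_A+K}}\,\varphi_{z_A}\big)(y)\,\big(\overline{\varphi_{z_A}}\,\varphi_{z_A+K'}\big)(y')\,dydy'.
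$$
For $K=(k_x,k_\xi)$,
$$
\big(\overline{\varphi_{z_A+K}}\,\varphi_{z_A}\big)(y)=\pi^{-m/2}e^{-|k_x|^2/4}e^{-|y-x-k_x/2|^2}e^{-\ii k_\xi\cdot y}.
$$
Repeated integration by parts in $y$ and $y'$ thus yields
\begin{equation}\label{Gamma}
|\Gamma_Z(K,K')|\le C(1+|K|)^{-\nu}(1+|K'|)^{-\nu}.
\end{equation}
Hence $|\mu[\alpha](Z)|\le C\big(\int|u(Z+K)|\gamma_{A,1}(dK)\big)^2$, and \eqref{current} follows from the Cauchy--Schwarz inequality. Only the dimension $m\le2d$ enters the constant.

\emph{Lipschitz test functions.} The functions $(1+|Z|)\mu_t$, $G_A$ and $(1+|Z|)\sigma_{A,j}$ are continuous in $t$ with values in $L^1$. For $G_A$ this follows from \eqref{Gamma}. Moreover $\|(1+|Z|)\sigma_{A,j}\|_{L^1}\le2\eps_j\|(1+|Z|)u\|_{L^2}$, which is summable in $j$. By truncation, mollification and dominated convergence, the time-integrated form of \eqref{pde} extends from $f\in C_c^\infty$ to Lipschitz $f$. This gives \eqref{weak}. For the last assertion, note that the left hand side of \eqref{weak} is unchanged when $f$ is replaced by $f-f(0)$.
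\end{proof}

\section{Proof of Theorem \ref{core}: the high frequencies}\label{high}

The following lemma is a weighted form of the standard commutator bound for operators of finite propagation.

\begin{Lem}\label{comm}
Let $T$ be a bounded operator on $L^2(\bR^m)$ such that $Tv$ is supported within distance $r$ of the support of $v$, for every $v$. Let $f$ be a real Lipschitz function on $\bR^m$, and let $\Omega(\xi)$ be its oscillation on the closed ball of center $\xi$ and radius $3\sqrt m\,r$. Then
$$
|\la v|[f,T]v\ra|\le2\cdot3^m\|T\|\int\Omega|v|^2d\xi,\qquad\|[f,T]v\|\le2\cdot3^{m/2}\|T\|\,\|\Omega v\| .
$$
\end{Lem}

\begin{proof}
Tile $\bR^m$ by a grid of cubes $Q$ of side $r$, and let $Q^*$ be the closed cube of side $3r$ with the same center as $Q$. Almost every point lies in $3^m$ of the cubes $Q^*$. The locally finite sum $Tv=\sum_QT(\mathbf 1_Qv)$ extends $T$ to $L^2_{loc}$, so the commutator is well defined. Let $o_Q$ be the oscillation of $f$ on $Q^*$; then $o_Q\le\Omega$ on $Q^*$. The function $[f,T](\mathbf 1_Qv)$ is supported in $Q^*$. Subtracting from $f$ its value at the center of $Q$, we see that its norm is at most $2\|T\|o_Q\|\mathbf 1_Qv\|$. Therefore
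$$
|\la v|[f,T]v\ra|\le2\|T\|\sum_Qo_Q\|\mathbf 1_{Q^*}v\|^2,\qquad\|[f,T]v\|^2\le3^m\sum_Q4\|T\|^2o_Q^2\|\mathbf 1_Qv\|^2,
$$
and both inequalities follow.
\end{proof}

We treat the two items of Theorem \ref{core} together, by means of weights $a_j$ and a remainder $\cR(t)$. We set $a_0=1$ and, for $j\ge1$,
$$
\begin{array}{lll}
a_j=\eps_j,&\cR(t)=0&\text{in case (I)},\\[2pt]
a_j=4^{-j}\min(1,2^{\ell-j}),\quad&\cR(t)=4^{-\ell}\cM(t)\quad&\text{in case (II), where }p=q=2 .
\end{array}
$$
Let $S=\sum_{j\ge0}2^{jp}a_j\ge1$. In case (I) we may assume that $S<\infty$, and in case (II) $S=\ell+2$. In both cases
\begin{equation}\label{firstmom}
\sum_{j\ge0}2^ja_j\le C .
\end{equation}
For each particle $i$ we define a probability measure on $\bR^{2n}$ by
\begin{equation}\label{defbeta}
\beta_i=\frac1{M_i}\sum_{A\ni i}J_A\sum_{j\ge0}a_j\gamma_{A,2^j},\qquad M_i=\sum_{A\ni i}J_A\sum_{j\ge0}a_j\in[1,C].
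\end{equation}

\begin{Prop}\label{defect}
For every $h$-concave function $f$ and every $\eta\in(0,1)$,
$$
\frac d{dt}\int f\,d\mu_t\le\int b\cdot\nabla f\,d\mu_t+C\eta\sum_{i=1}^N\int|\nabla_{z_i}f|^q\,d(\beta_i*\mu_t)+C_\eta\big(NS+\cR(t)\big).
$$
The constants do not depend on $\Lambda$, $\ell$ or $N$.
\end{Prop}

\begin{proof}
Put $I_{A,j}=\int|\nabla_Af|^qd(\gamma_{A,2^j}*\mu_t)$ and $\Omega_j=\Omega_{A,2^j}f$. Lemma \ref{osc} gives
\begin{equation}\label{oscint}
\int(2^{-j}\Omega_j)^qd\mu_t\le C(I_{A,j}+2^{jp}).
\end{equation}
We estimate the terms of \eqref{weak} in turn. By \eqref{current} and Young's inequality,
\begin{equation}\label{t0}
\Big|\int G_A\cdot\nabla_Af\,dZ\Big|\le\eta I_{A,0}+C_\eta .
\end{equation}

Let $j\ge1$. If $F$ is real, bounded, and has its Fourier transform supported in $\{|k|\le2^j\}$, then $T[F]$ is self-adjoint, and it is the convolution in $\xi_A$ with a distribution supported in that ball. Lemma \ref{comm} therefore applies to $T[F]$ in the variable $\xi_A$, the other variables being fixed, with $r=2^j$. The oscillation appearing there is at most $\Omega_j$, because $3\sqrt m\le5\sqrt d$. We have
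\begin{equation}\label{sigmacomm}
\int f\sigma_{A,j}\,dZ=-\ii\,\la u|[f,T[V_{A,j}]]u\ra .
\end{equation}
The first inequality of Lemma \ref{comm}, Young's inequality $\Omega_j\le\eta(2^{-j}\Omega_j)^q+C_\eta2^{jp}$ and \eqref{oscint} give
\begin{equation}\label{t1}
\Big|\int f\sigma_{A,j}\,dZ\Big|\le C\eps_j\int\Omega_j\,d\mu_t\le C\eta\,a_jI_{A,j}+C_\eta a_j2^{jp},
\end{equation}
provided that $\eps_j\le Ca_j$. This covers all $j\ge1$ in case (I), and $1\le j\le\ell$ in case (II).

It remains to treat $j>\ell$ in case (II). Here we gain a factor $2^{-j}$ at the price of one moment in $\xi_A$. Let $\xi^l$ and $U^l$, $1\le l\le m$, be the coordinates of $\xi_A$ and of $U_{A,j}$, and let $\bar\xi_A$ be the $\xi_A$-component of $\Phi^t(Z_0)$. By \eqref{LP2}, $T[V_{A,j}]=\ii\sum_l[\xi^l-\bar\xi^l,T[U^l]]$. Since multiplication by $f$ commutes with multiplication by $\xi^l$, formula \eqref{sigmacomm} becomes
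$$
\int f\sigma_{A,j}\,dZ=\sum_l\big\la u\big|\big[\xi^l-\bar\xi^l,[f,T[U^l]]\big]u\big\ra .
$$
The operator $[f,T[U^l]]$ is bounded and skew-adjoint. Put $\cM_A=\int|\xi_A-\bar\xi_A|^2d\mu_t$. The second inequality of Lemma \ref{comm}, together with \eqref{LP2} and \eqref{oscint}, gives
\begin{equation}\label{t2}
\begin{aligned}
\Big|\int f\sigma_{A,j}\,dZ\Big|&\le C8^{-j}\cM_A^{1/2}\|\Omega_ju\|\le C4^{-j}\cM_A^{1/2}(I_{A,j}+4^j)^{1/2}\\
&\le\eta\,a_j(I_{A,j}+4^j)+C_\eta2^{-j-\ell}\cM_A,
\end{aligned}
\end{equation}
where we used $16^{-j}/a_j=2^{-j-\ell}$.

We multiply \eqref{t0}, \eqref{t1} and \eqref{t2} by $J_A$ and sum over $A$ and $j$. By \eqref{sumJ},
$$
\sum_AJ_A\sum_{j\ge0}a_j2^{jp}\le2NS,\qquad\sum_AJ_A\sum_{j>\ell}2^{-j-\ell}\cM_A\le2\cdot4^{-\ell}\cM(t).
$$
Finally $|\nabla_Af|^q\le C\sum_{i\in A}|\nabla_{z_i}f|^q$, so that by \eqref{defbeta}
\[
\sum_AJ_A\sum_{j\ge0}a_jI_{A,j}\le C\sum_iM_i\int|\nabla_{z_i}f|^qd(\beta_i*\mu_t).\qedhere
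\]
\end{proof}

\section{End of the proof of Theorem \ref{core}}\label{endproof}

Proposition \ref{defect} measures $\nabla f$ against $\beta_i*\mu_t$, whereas \eqref{grad} controls it only against the measure being transported. The next lemma removes this mismatch.

\begin{Lem}\label{kappa}
There is a probability measure $\kappa$ on $\bR^{2n}$ such that
$$
\beta_i*\kappa\le2\kappa\quad\text{for all }i,\qquad\int\sum_{k=1}^N|z_k|^p\,\kappa(dZ)\le CNS .
$$
\end{Lem}

\begin{proof}
Let $\kappa_i=\sum_{l\ge0}2^{-l-1}\beta_i^{*l}$ and $\kappa=\kappa_1*\dots*\kappa_N$. Then $\beta_i*\kappa_i=2\kappa_i-\delta_0\le2\kappa_i$, which gives the first property.

Fix $k$, and put $\hat J_{ik}=\sum_{A\supset\{i,k\}}J_A$, so that $\sum_i\hat J_{ik}\le3$. By \eqref{momgamma}, for $s\in\{1,p\}$,
$$
\int|z_k|^s\beta_i(dZ)\le C\hat J_{ik}\sum_{j\ge0}2^{js}a_j .
$$
The corresponding moment of $\beta_i^{*l}$ is at most $l^s$ times larger, so the same bound holds for $\kappa_i$ with another constant. Let $Y_1,\dots,Y_N$ be independent random variables, $Y_i$ being distributed as $|z_k|$ under $\kappa_i$. Then $\sum_i\mathbf EY_i^p\le CS$, and $\sum_i\mathbf EY_i\le C$ by \eqref{firstmom}. Rosenthal's inequality for nonnegative independent variables \cite{Ros} gives
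$$
\int|z_k|^p\kappa(dZ)\le\mathbf E\Big(\sum_iY_i\Big)^p\le C\sum_i\mathbf EY_i^p+C\Big(\sum_i\mathbf EY_i\Big)^p\le CS .
$$
We conclude by summing over $k$.
\end{proof}

We also need two estimates on the vector field $b$, whose components are $b_i(Z)=(\xi_i,-\nabla_{x_i}\cV(X))$.

\begin{Lem}\label{field}
For all $Z,Z'\in\bR^{2n}$,
$$
\sum_i|b_i(Z)-b_i(Z')|^p\le C\sum_i|z_i-z'_i|^p,\qquad\nabla h(Z-Z')\cdot(b(Z)-b(Z'))\le p\lambda_0\,h(Z-Z').
$$
\end{Lem}

\begin{proof}
Let $r_i=|z_i-z'_i|$, $L=\Lip(\nabla V)$ and $L'=\Lip(\nabla w)$. By \eqref{potN},
\begin{equation}\label{force}
|\nabla_{x_i}\cV(X)-\nabla_{x_i}\cV(X')|\le(L+L')|x_i-x'_i|+L'\sum_kJ_{ik}|x_k-x'_k| .
\end{equation}
The matrix $(J_{ik})$ has norm at most $1$ on $\ell^1$ and on $\ell^\infty$, hence on $\ell^p$. This gives the first inequality. Since $|x_i-x_i'||\xi_i-\xi_i'|\le r_i^2/2$, the left hand side of the second one is at most
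$$
\tfrac12(1+L+L')\sum_i\theta'(r_i)r_i+L'\sum_{i,k}J_{ik}\theta'(r_i)r_k .
$$
As $\theta'$ is nondecreasing, $\theta'(r_i)r_k+\theta'(r_k)r_i\le\theta'(r_i)r_i+\theta'(r_k)r_k$. By the symmetry of $J$, the last double sum is thus at most $\sum_i\theta'(r_i)r_i$. We conclude by \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Fix $\Lambda>0$ and put
$$
\bar\mu_t=\kappa*\mu_t,\qquad D(t)=\cT(\bar\mu_t,\rho_t).
$$
Both $\bar\mu_t$ and $\rho_t$ are absolutely continuous and have finite first moments. Coupling $Z$ with $Z+K$, where $K$ has law $\kappa$, we get from Lemma \ref{kappa}
\begin{equation}\label{smoothcost}
\MK p(\bar\mu_t,\mu_t)^p\le CNS,\qquad\text{and in particular}\qquad D(0)\le CNS .
\end{equation}
The curves $\bar\mu_t$ and $\rho_t$ are locally Lipschitz continuous for $\MK1$. For the first one this follows from the last assertion of Proposition \ref{huseq}, and for the second one from the linear growth of $b$. As $h$-concave functions are uniformly Lipschitz continuous, \eqref{dual} shows that $D$ is locally Lipschitz continuous.

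Let $t>0$ be a point of differentiability of $D$, and let $\pi,f,g$ be as in \eqref{dual} for the pair $(\bar\mu_t,\rho_t)$. We differentiate the cost through these potentials, in the usual way. The function
$$
\Psi(s)=\int f\,d\bar\mu_s+\int g\,d\rho_s=\iint f(Z+K)\,\mu_s(dZ)\kappa(dK)+\int g\circ\Phi^{s-t}\,d\rho_t
$$
satisfies $\Psi\le D$ and $\Psi(t)=D(t)$. It is differentiable at $t$ by dominated convergence. For the first term we use Proposition \ref{huseq}, and for the second one the fact that $g$ is Lipschitz continuous and differentiable $\rho_t$-a.e. Hence $D'(t)=\Psi'(t)$.

We apply Proposition \ref{defect} to the $h$-concave functions $f(\cdot+K)$ and integrate with respect to $\kappa(dK)$. Writing $b(Z)=b(Z+K)+(b(Z)-b(Z+K))$, we obtain
$$
D'(t)\le D_1+D_2+C\eta D_3+C_\eta(NS+\cR(t)),
$$
where
\begin{align*}
D_1&=\int b\cdot\nabla f\,d\bar\mu_t+\int b\cdot\nabla g\,d\rho_t,\\
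D_2&=\iint\big(b(Z)-b(Z+K)\big)\cdot\nabla f(Z+K)\,\mu_t(dZ)\kappa(dK),\\
D_3&=\sum_i\int|\nabla_{z_i}f|^q\,d(\beta_i*\kappa*\mu_t).
\end{align*}
By \eqref{grad} and Lemma \ref{field},
$$
D_1=\int\nabla h(Z-Z')\cdot(b(Z)-b(Z'))\,d\pi\le p\lambda_0D(t).
$$
By Young's inequality for each particle, Lemmas \ref{field} and \ref{kappa}, and \eqref{grad},
$$
D_2\le\eta\sum_i\int|\nabla_{z_i}f|^qd\bar\mu_t+C_\eta NS\le\eta pD(t)+C_\eta NS .
$$
Since $\beta_i*\kappa\le2\kappa$,
$$
D_3\le2\sum_i\int|\nabla_{z_i}f|^qd\bar\mu_t\le2pD(t).
$$
We now fix $\eta$ small enough in terms of $\lambda-\lambda_0$, and get
$$
D'(t)\le p\lambda D(t)+C(NS+\cR(t))\qquad\text{for a.e. }t>0 .
$$
Gronwall's lemma and \eqref{smoothcost} give a bound on $D(t)$ which is independent of $\Lambda$. By \eqref{untrunc}, \eqref{smoothcost} and the triangle inequality,
$$
\MK p(\mu_t,\rho_t)^p\le Ce^{p\lambda t}NS+C\int_0^te^{p\lambda(t-s)}\cR(s)\,ds .
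$$
In case (I), $\cR=0$ and this is the desired estimate. In case (II), $S\le3\ell$. Moreover, by \eqref{Mt} and since $\lambda>\lambda_0$, the integral is at most $Ce^{2\lambda t}4^{-\ell}\la\psi^{in}|c_1(Z_0)|\psi^{in}\ra$.
\end{proof}

\appendix

\section{Propagation of second moments}\label{appmom}

The next lemma is known. It is the Gronwall estimate of \cite{GP17} for a single classical trajectory; see also \cite[Section 3.1]{CH}. We include a proof because of the domain questions.

\begin{Lem}\label{moments}
Let $\hbar=1$, and let $\cV$ be given by \eqref{potN} with $V,w\in C^{1,1}$. Then $H$ is essentially self-adjoint on $\cS(\bR^n)$. If $\psi^{in}\in\Sigma$ is a unit vector, then $\psi\in C(\bR;\Sigma)$, $(1+|Z|)u\in C(\bR;L^2)$, and \eqref{Mt} holds for $t\ge0$.
\end{Lem}

\begin{proof}
Fix $Z=(X,\Xi)$, and put $\cN=c_1(Z)$ and $P=-\ii\nabla_Y$. For $v\in\cS$, in the sense of forms,
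$$
\la v|\ii[H,\cN]|v\ra=\operatorname{Re}\la(Y-X)v|Pv\ra-\operatorname{Re}\la\nabla\cV\,v|(P-\Xi)v\ra .
$$
Since $\nabla\cV$ grows at most linearly, $\|Hv\|\le C'\|\cN v\|$ and $\pm\ii[H,\cN]\le C'\cN$, where $C'$ depends on $\cV$ and $Z$. These two bounds imply essential self-adjointness, by Nelson's commutator theorem \cite[Theorem X.37]{RS}.

As in \cite{FL}, let $r_\delta=(1+\delta\cN)^{-1}$, which maps $L^2$ into the domain of $H$. Then
$$
\frac d{dt}\la\psi|\cN r_\delta\psi\ra=\la r_\delta\psi|\ii[H,\cN]|r_\delta\psi\ra,
$$
and the modulus of the right hand side is at most $C'\la\psi|\cN r_\delta\psi\ra$. We use Gronwall's lemma and let $\delta\to0$. This shows first that $\psi(t)$ is locally bounded in $\Sigma$, and then that the time-integrated identity holds with $\delta=0$. Thus $\psi$ is weakly continuous in $\Sigma$ with a continuous Hilbert norm, hence strongly continuous.

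It follows that $\la\psi(t)|c_1(Z)|\psi(t)\ra$ is a polynomial in $Z$ whose coefficients are $C^1$ in $t$. Let $\mathcal Q(t)$ be its value at $\Phi^t(Z_0)=(X_t,\Xi_t)$. By the chain rule,
$$
\mathcal Q'(t)=\operatorname{Re}\big\la\big(Y-X_t-\nabla\cV(Y)+\nabla\cV(X_t)\big)\psi\big|(P-\Xi_t)\psi\big\ra\le(1+\Lip(\nabla\cV))\,\mathcal Q(t),
$$
and $1+\Lip(\nabla\cV)\le2\lambda_0$ by \eqref{force}.

Finally, the $X$ and $\Xi$ marginals of the Husimi function are the position and momentum densities convolved with a Gaussian of covariance $\frac12I$. Since $c_1\ge n/2$, for every $Z'$ we get
$$
\int|Z-Z'|^2|u|^2dZ=2\la\psi|c_1(Z')|\psi\ra+n\|\psi\|^2\le4\la\psi|c_1(Z')|\psi\ra .
$$
This gives \eqref{Mt} and, by linearity of $\psi\mapsto u$, the continuity of $(1+|Z|)u$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{appopt}

\subsection{The rate}
By the scaling of Section \ref{proofs}, the distance equals $\sqrt\hbar$ times its value for $\hbar=1$. For $\hbar=1$ both densities are Gaussian. The variance of each position coordinate is $1+t^2/2$ under the Husimi function of $R(t)$, and $1+t^2$ under $\rho(t)$. The distance is therefore finite and nonzero. This proves item (1).

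\subsection{The regularity threshold}
The mechanism is Bragg reflection, computed by first order perturbation theory at the first gap of the Mathieu equation. Let $\zeta\in C_c^\infty(-2,2)$ be real and equal to $1$ on $[-1,1]$. For integers $k\ge2$ put $\tau_k=k^{-p}\log k$ and $l_k=k^2/\tau_k$. Choose points $x_k$ such that the intervals $[x_k-2l_k,x_k+2l_k]$ are at mutual distance at least $1$, and set
$$
V(x)=\sum_{k\ge2}\tau_k\,\zeta\Big(\frac{x-x_k}{l_k}\Big)\cos2kx .
$$
The $k$th term has norm $O(\tau_kk^s)$ in $C^s_b$, so $V\in C^s_b$ for all $s<p$.

Fix $\hbar>0$ and $t>0$. All asymptotics below refer to $k\to\infty$, and remainders of functions are measured in $L^2$. Let $v\in C_c^\infty(-1,1)$ be real with $\|v\|=1$, and let $v_k(x)=l_k^{-1/2}v((x-x_k)/l_k)$. With $E=\hbar^2k^2/2$ and $\delta=\tau_k/(16E)=o(\tau_k)$, define
$$
e_+=v_k(\cos kx-\delta\cos3kx),\qquad e_-=v_k(\sin kx-\delta\sin3kx).
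$$
On the support of $v_k$ we have $V=\tau_k\cos2kx$, and
$$
2\cos2kx\cos kx=\cos3kx+\cos kx,\qquad2\cos2kx\sin kx=\sin3kx-\sin kx .
$$
Since $8E\delta=\tau_k/2$, it follows that
$$
\|(H-E\mp\tfrac12\tau_k)e_\pm\|=O(\tau_k\delta)+O(k/l_k)=o(\tau_k).
$$
Let $\psi^{in}$ be the normalization of $v_k(\cos kx+\sin kx)$. The squared norm of the latter is $1+\int v_k^2\sin2kx\,dx=1+o(\tau_k)$, so $\psi^{in}=e_++e_-+o(\tau_k)$. Duhamel's formula gives, with $\alpha=t\tau_k/(2\hbar)$,
$$
e^{-\ii t(H-E)/\hbar}\psi^{in}=v_k\big(e^{-\ii\alpha}\cos kx+e^{\ii\alpha}\sin kx\big)+o(\tau_k)=v_k\big(c_+e^{\ii kx}+c_-e^{-\ii kx}\big)+o(\tau_k),
$$
where $c_\pm=\frac12(e^{-\ii\alpha}\mp\ii e^{\ii\alpha})$. In particular $|c_+|^2=\frac12(1+\sin2\alpha)$.

Every moment in $\xi$ of the Husimi function of $v_k$ is bounded uniformly in $k$. Hence the Husimi function of $v_ke^{\pm\ii kx}$ has mass $O(k^{-\infty})$ outside $\{|\xi\mp\hbar k|\le\hbar k/2\}$. The map $\psi\mapsto(2\pi\hbar)^{-1/2}\la\varphi_z|\psi\ra$ is an isometry into $L^2(\bR^2)$, so
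$$
\int_{\xi\ge\hbar k/2}\Hus[R(t)]\,dz=\frac12+\frac{t\tau_k}{2\hbar}+o(\tau_k),\qquad\int_{\xi>-\hbar k/2}\Hus[R^{in}]\,dz=\frac12+o(\tau_k).
$$
The classical flow changes $\xi$ by at most $t\|V'\|_\infty$, which is less than $\hbar k/2$ for large $k$. Thus $\rho(t)$ gives mass at most $\frac12+o(\tau_k)$ to $\{\xi>0\}$. Every coupling of $\Hus[R(t)]$ and $\rho(t)$ therefore gives mass at least $t\tau_k/(2\hbar)-o(\tau_k)$ to the set $\{\xi\ge\hbar k/2,\ \xi'\le0\}$. Consequently
$$
\MK p(\Hus[R(t)],\rho(t))^p\ge\Big(\frac t{2\hbar}-o(1)\Big)\Big(\frac\hbar2\Big)^p\log k\longrightarrow+\infty .
$$
This proves item (2).\qed

\end{document}
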